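\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\LE}{\mathcal{L}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\pos}{\operatorname{pos}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[List update on linear extensions]{Precedence constraints never make deterministic list update harder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 68W27; Secondary 06A07, 68P05}

\begin{abstract}
In list update with precedence constraints, a self-adjusting list must
remain a linear extension of a given poset. We prove that adding
relations to the poset never increases the optimal deterministic
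competitive ratio. This holds for all monotone access costs and all
position-dependent exchange costs. The worst-case ratio with
constraints therefore equals the ratio without them. With unit
exchange costs we obtain a $3.3904$-competitive algorithm for every
poset, improving the ratio $4$ of Move-Recursively-Forward. For lists
with two cost levels, the same argument removes the height of the tree
from the competitive ratio of online tree caching. The proof runs an
unconstrained algorithm on modified requests and folds its list onto
the linear extensions with a comparator network.
\end{abstract}

\maketitle

\section{Introduction}

Sleator and Tarjan~\cite{ST} began the competitive analysis of
self-adjusting lists. A request for the item in position $i$ costs
$i$, and an algorithm rearranges the list by adjacent exchanges without
knowing the future requests. In the paid exchange model, studied by
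Reingold, Westbrook and Sleator~\cite{RWS}, every exchange costs
$d\ge1$. They showed that no deterministic algorithm has competitive
ratio below $3$ on lists of all lengths. For $d=1$ the best upper bound
was for a long time the ratio $4$ of Move-To-Front. Basiak,
Bienkowski, B\"ohm, Chrobak, Je\.z, Sgall and Tatarczuk~\cite{FPM}
lowered it to $3.3904$.

Often the items cannot be arranged freely. In a packet classifier, for
example, overlapping rules must be tested in order of priority. Pacut,
Vanerio, Addanki, Pourdamghani, R\'etv\'ari and
Schmid~\cite{Pacut,Addanki} therefore introduced the version of the
problem in which the list must always be a linear extension of a poset.
Their algorithm Move-Recursively-Forward carries the requested item
forward until it meets an item that has to precede it, then carries
that item forward, and so on. It is $4$-competitive for $d=1$, which to
our knowledge is the best deterministic bound for general posets. This
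leaves open whether $4$ can be beaten, and more generally whether
constraints can force a larger ratio than the classical problem does.
The answer is not evident, because the constraints restrict both the
online algorithm and the offline optimum.

We settle both questions. Every deterministic algorithm for a poset can
be converted into an algorithm for any poset with more relations, with
no loss in its competitive ratio (see Theorem~\ref{thm.main}). Thus
the optimal ratio for a poset with $n$ elements, $m$ of them minimal,
lies between the classical optimal ratios for $m$ and for $n$ items
(see Theorem~\ref{thm.sandwich}). For every poset we obtain the ratio
$3.3904$ when $d=1$, and the ratio $(5+\sqrt{17})/2$ for every integer
$d\ge1$ (see Theorem~\ref{thm.numbers}). We do not determine the
optimal ratio of the classical problem, but any improvement there now
carries over to all posets.

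The conversion does not depend on the sizes of the costs. A cache can
be viewed as a list with two cost levels~\cite{ST}, and with precedence
constraints this gives the online tree caching problem of Bienkowski,
Marcinkowski, Pacut, Schmid and Spyra~\cite{Tree}. They found a
deterministic algorithm that is optimal up to a factor proportional to
the height of the tree, and conjectured that the true ratio does not
depend on the height. Our argument confirms this, for arbitrary posets
(see Corollary~\ref{cor.cache}). Randomized algorithms for constrained
lists and caches are given in~\cite{Pacut,Addanki,Dallot}. For general
costs, the analogue of our theorem is false for randomized algorithms
against an oblivious adversary (see Proposition~\ref{prop.random}).

The combinatorial ingredients are classical. We use comparators, which
commute with monotone maps as in the zero--one
principle~\cite[Section~5.3.4]{Knuth}. On permutations they are Tits'
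foldings of the Coxeter complex of $S_n$ (see~\cite[Chapter~3]{AB}).
The device of making an unconstrained move and then re-sorting
comparable items appears in the work of Ayyer, Klee and
Schilling~\cite[Section~6]{AKS}, where it describes promotion on
rooted forests. What we add is a change of the request. When $x$ is
requested, the unconstrained algorithm is asked for the item $y\preceq
x$ that is currently farthest back in its own list. This request costs
it at least what $x$ costs in the folded list, while in any linear
extension it costs at most what $x$ does.

Section~\ref{sec.fold} constructs the folding map, and
Section~\ref{sec.models} defines the online problems. The conversion
is carried out in Section~\ref{sec.main}. We apply it to paid exchanges
in Section~\ref{sec.paid} and to caches in Section~\ref{sec.cache}.
Section~\ref{sec.outlook} lists some remaining questions.

\section{Folding lists onto linear extensions}\label{sec.fold}

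\subsection{Definition of the folding map}

Let $P$ be a poset on $[n]=\{1,\dots,n\}$ with order $\preceq$. We name
the items so that $a\prec b$ implies $a<b$. A \textbf{list} is a
permutation $\pi=\pi_1\cdots\pi_n$, and $\pos_\pi(x)$ denotes the
position of $x$ in $\pi$. The list $\pi s_i$ is obtained from $\pi$ by
exchanging the items in positions $i$ and $i+1$.

A function $u\colon[n]\to\mathbb R$ is \textbf{order-preserving} if
$a\preceq b$ implies $u(a)\le u(b)$. A list $\pi$ is a \textbf{linear
extension} of $P$ if $\pos_\pi$ is order-preserving. We write $\LE(P)$
for the set of linear extensions.

\begin{defn}
For $a\prec b$, the \textbf{comparator} $C_{ab}$ replaces $u(a)$ by
$\min\{u(a),u(b)\}$ and $u(b)$ by $\max\{u(a),u(b)\}$, and leaves the
other values of $u$ unchanged. The \textbf{folding map} $\Phi$ applies
the comparators of all pairs $a\prec b$, once each, in lexicographic
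order of $(a,b)$. The \textbf{fold} of a list $\pi$ is the list
$\overline\pi$ with
\[
 \pos_{\overline\pi}=\Phi(\pos_\pi).
\]
\end{defn}

On a list, $C_{ab}$ interchanges the items $a$ and $b$ if $b$ is ahead
of $a$, however far apart they are.

\begin{eg}\label{eg.running}
Let $P$ be the poset on $[5]$ whose strict relations are $1\prec3$,
$2\prec3$ and $2\prec5$. The fold of $\pi=34512$ is computed by
\[
 34512\xrightarrow{C_{13}}14532\xrightarrow{C_{23}}14523
 \xrightarrow{C_{25}}14253.
\]
The fold of $\pi s_1=43512$ is $41253=\overline\pi s_1$, and the fold
of $\pi s_4=34521$ is $\overline\pi$ itself.
\end{eg}

\subsection{Properties of the folding map}

\begin{lem}\label{lem.fold}
Let $u,v\colon[n]\to\mathbb R$.
\begin{enumerate}
\item The function $\Phi u$ is an order-preserving rearrangement of
$u$. If $u$ is order-preserving, then $\Phi u=u$.
\item For every $x\in[n]$,
\[
 \min_{y\succeq x}u(y)\le(\Phi u)(x)\le\max_{y\preceq x}u(y).
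\]
\item If $\varphi$ is nondecreasing, then
$\Phi(\varphi\circ u)=\varphi\circ\Phi u$.
\item We have $\|\Phi u-\Phi v\|_1\le\|u-v\|_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each comparator permutes the values and fixes order-preserving
functions. It remains to show that $\Phi u$ is order-preserving. Fix
$a$ such that $U=\{b: b\succ a\}$ is nonempty. The comparators $C_{ab}$
with $b\in U$ are applied consecutively, and afterwards the value at
$a$ is at most every value on $U$. A later comparator $C_{a'b}$ has
$a<a'<b$, so it does not change the value at $a$. It can lower only the
value at $a'$. If $a'\in U$, then $b\in U$ as well, and the comparator
permutes values within $U$. Hence the minimum over $U$ never decreases
again.

(2) Comparators preserve pointwise inequalities between functions, and
so does $\Phi$. The functions $u^-(x)=\min_{y\succeq x}u(y)$ and
$u^+(x)=\max_{y\preceq x}u(y)$ are order-preserving and satisfy
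$u^-\le u\le u^+$. By (1),
\[
 u^-=\Phi u^-\le\Phi u\le\Phi u^+=u^+.
\]

(3) A nondecreasing map commutes with minimum and maximum.

(4) It suffices to treat one comparator $C_{ab}$. Write $p=u(a)$,
$q=u(b)$, $p'=v(a)$ and $q'=v(b)$. The distance is unchanged if both
pairs or neither pair is interchanged. By symmetry, the remaining case
is $p\le q$ and $p'>q'$. Then $p-q'$ and $q-p'$ lie between $p-p'$ and
$q-q'$, and the two pairs of numbers have the same sum. Convexity of
the absolute value gives
\[
 |p-q'|+|q-p'|\le|p-p'|+|q-q'|. \qedhere
\]
\end{proof}

A list may be far from its fold. Nevertheless, neighboring lists have
equal or neighboring folds.

\begin{prop}\label{prop.edge}
For every list $\pi$ we have $\overline\pi\in\LE(P)$, with
$\overline\pi=\pi$ if $\pi\in\LE(P)$. Moreover, for $1\le i<n$,
\[
 \overline{\pi s_i}\in\{\overline\pi,\ \overline\pi s_i\}.
\]
\end{prop}

\begin{proof}
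The first sentence is Lemma~\ref{lem.fold}(1). Let
$\varphi\colon[n]\to[n]$ send $i+1$ to $i$ and fix all other values.
Two lists $\sigma,\sigma'$ satisfy
$\varphi\circ\pos_\sigma=\varphi\circ\pos_{\sigma'}$ if and only if
$\sigma'\in\{\sigma,\sigma s_i\}$. Since $\varphi$ is nondecreasing,
Lemma~\ref{lem.fold}(3) gives
\[
 \varphi\circ\pos_{\overline{\pi s_i}}
 =\Phi(\varphi\circ\pos_{\pi s_i})
 =\Phi(\varphi\circ\pos_\pi)
 =\varphi\circ\pos_{\overline\pi}. \qedhere
\]
\end{proof}

\section{List update problems}\label{sec.models}

\subsection{General costs}

A \textbf{cost model} consists of exchange costs
$d_1,\dots,d_{n-1}\ge0$ and a finite set $\mathcal F$ of access cost
functions $f\colon[n]\to[0,\infty)$. Each $f\in\mathcal F$ is either
nondecreasing or nonincreasing.

An algorithm for $P$ maintains a list $\sigma\in\LE(P)$, starting from
a given initial list. A \textbf{request} is a pair
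$(x,f)\in[n]\times\mathcal F$. It is served immediately, at cost
$f(\pos_\sigma(x))$. Before the first request and between requests, the
algorithm may make any number of exchanges $\sigma\to\sigma s_i$ that
stay in $\LE(P)$, paying $d_i$ for each. The algorithm is
\textbf{online} if its exchanges depend only on the requests already
served.

Let $A(r)$ be the total cost of an algorithm $A$ on a request sequence
$r$. Let $\OPT_P(r)$ be the least possible cost when $r$ is known in
advance. We call $A$ \textbf{$c$-competitive} if there is a constant
$b$ such that
\begin{equation}\label{eq.comp}
 A(r)\le c\cdot\OPT_P(r)+b\qquad\text{for all $r$.}
\end{equation}
Let $c(P)$ be the infimum of all $c\ge1$ for which some deterministic
online algorithm for $P$ is $c$-competitive. Any two linear extensions
are joined by exchanges within $\LE(P)$, so $c(P)$ does not depend on
the initial list.

\subsection{Paid exchanges}

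The \textbf{paid exchange model} has the single access cost $f(i)=i$,
and all $d_i$ are equal to an integer $d\ge1$. This is the setting
of~\cite{Pacut,Addanki}. When $P$ is an antichain, it is the classical
setting of~\cite{RWS,AJ,FPM}.

\section{Monotonicity of the competitive ratio}\label{sec.main}

In this section the cost model is arbitrary. We say that $Q$
\textbf{extends} $P$ if both are posets on $[n]$ and every relation of
$P$ holds in $Q$. In that case $\LE(Q)\subseteq\LE(P)$.

\subsection{Deterministic algorithms}

\begin{thm}\label{thm.main}
Let $Q$ extend $P$, and fix an initial list in $\LE(Q)$. For every
deterministic online algorithm $A$ for $P$, there is a deterministic
online algorithm $\overline A$ for $Q$ with the following property. For
each request sequence $r$ there is a request sequence $r'$ such that
\begin{equation}\label{eq.main}
 \overline A(r)\le A(r')
 \qquad\text{and}\qquad
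 \OPT_P(r')\le\OPT_Q(r).
\end{equation}
If $A$ is $c$-competitive, then so is $\overline A$, with the same
additive constant. In particular, $c(Q)\le c(P)$.
\end{thm}

\begin{proof}
In this proof the order $\preceq$ and all folds refer to $Q$. The
algorithm $\overline A$ simulates $A$ on a virtual list $\pi$, and keeps
its real list equal to $\overline\pi$. By Proposition~\ref{prop.edge},
the two lists agree initially and the real list always lies in
$\LE(Q)$.

Suppose that the request $(x,f)$ arrives. If $f$ is nondecreasing, let
$y$ be the last item of $\pi$ with $y\preceq x$. Otherwise, let $y$ be
the first item of $\pi$ with $y\succeq x$. The algorithm serves $(x,f)$
in the real list and passes $(y,f)$ to $A$. Whenever $A$ makes an
exchange $\pi\to\pi s_i$, the real list is replaced by
$\overline{\pi s_i}$. This defines a deterministic online algorithm.
Let $r'$ be the sequence of requests passed to $A$.

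By Proposition~\ref{prop.edge}, an exchange $s_i$ in the virtual list
causes either no change in the real list or the single exchange $s_i$.
So $\overline A$ pays no more for exchanges than $A$ does.
Lemma~\ref{lem.fold}(2) shows that
$\pos_{\overline\pi}(x)\le\pos_\pi(y)$ if $f$ is nondecreasing, and
$\pos_{\overline\pi}(x)\ge\pos_\pi(y)$ otherwise. In both cases
\[
 f(\pos_{\overline\pi}(x))\le f(\pos_\pi(y)).
\]
This proves the first inequality in~\eqref{eq.main}.

Now take an optimal offline solution for $r$ under $Q$. Its lists lie
in $\LE(Q)\subseteq\LE(P)$, so the same lists and exchanges form a
solution for $r'$ under $P$. Let $\tau$ be its list when $(x,f)$ is
served. If $f$ is nondecreasing, then $y\preceq x$, and hence
$\pos_\tau(y)\le\pos_\tau(x)$. Otherwise $y\succeq x$, and hence
$\pos_\tau(y)\ge\pos_\tau(x)$. In both cases
\[
 f(\pos_\tau(y))\le f(\pos_\tau(x)),
\]
which proves the second inequality.

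The bound~\eqref{eq.comp} holds for every sequence, including $r'$.
Therefore
\[
 \overline A(r)\le A(r')\le c\cdot\OPT_P(r')+b\le c\cdot\OPT_Q(r)+b.
 \qedhere
\]
\end{proof}

\begin{eg}
Let $P$ be the antichain, let $Q$ be the poset of
Example~\ref{eg.running}, and let $A$ be Move-To-Front with $d=1$.
Starting from $12345$, the requests $5,5,3$ are handled as follows. The
lists are shown after each step, and each cost is written as access
plus exchanges.
\[
\begin{array}{c|c|c|c|c|c}
 x&y&\pi&\overline\pi&\text{cost of }A&\text{cost of }\overline A\\
 \hline
 5&5&51234&21534&5+4&5+3\\
 5&2&25134&25134&3+2&3+1\\
 3&3&32514&12534&4+3&4+2
\end{array}
\]
The second row shows why the request has to be changed. The item $5$ is
then first in the virtual list but third in the real one.
\end{eg}

\begin{rem}
When all $d_i$ are equal, one evaluation of $\Phi$ per request suffices.
The algorithm can pass from the old fold to the new one by insertion
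sort. This uses the least possible number of exchanges. It stays in
$\LE(Q)$, since it only exchanges pairs that the two folds order
differently. The conversion then takes $O(n^2)$ operations per request
in addition to those of $A$.
\end{rem}

\subsection{Randomized algorithms}

A randomized algorithm is $c$-competitive against an \textbf{oblivious
adversary} if~\eqref{eq.comp} holds for its expected cost on every
fixed sequence. The proof above does not apply to this notion, because
$r'$ would depend on the random choices of $A$. In fact the conclusion
can fail.

\begin{prop}\label{prop.random}
For every $n\ge3$ there are a cost model and a poset $Q$ on $[n]$ with
the following property. Against an oblivious adversary, the antichain
admits a $2$-competitive randomized algorithm, while $Q$ admits no
ratio below $(n+2)/2$.
\end{prop}

\begin{proof}
Let all exchanges be free. Let the access cost be $n+1$ in the last
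position and $1$ elsewhere. On the antichain, choose a fresh uniformly
random list before each request. The expected cost of a request is then
$2$, and the offline cost is at least $1$.

Let $Q$ consist of a chain $1\prec\dots\prec n-2$ below two
incomparable items $n-1$ and $n$. Draw the requests independently and
uniformly from $\{n-1,n\}$. The offline optimum pays $1$ per request.
One of these two items is last in every linear extension, so every
online algorithm pays $(n+2)/2$ per request in expectation. For each
length, some fixed sequence therefore has at least this expected cost
per request.
\end{proof}

\section{Competitive ratios for paid exchanges}\label{sec.paid}

\subsection{Main results}

Fix the exchange cost $d$. Let $c_n$ be the optimal deterministic ratio
for the antichain on $n$ items, and put $c_\infty=\sup_n c_n$. Thus
$c_\infty$ is the optimal ratio of the classical problem, where the
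additive constant may depend on the length of the list.

\begin{thm}\label{thm.sandwich}
If $P$ has $n$ elements, of which $m$ are minimal, then
\[
 c_m\le c(P)\le c_n.
\]
Consequently $\sup_Pc(P)=c_\infty$, and $c(P)$ tends to $c_\infty$
along every sequence of posets whose number of minimal elements tends
to infinity.
\end{thm}

\begin{proof}
The poset $P$ extends the antichain, so Theorem~\ref{thm.main} gives
the upper bound. For the lower bound, define $Q$ by keeping the $m$
minimal items incomparable and placing all other items above them, in a
chain compatible with $P$. Then $Q$ extends $P$, so $c(Q)\le c(P)$. A
linear extension of $Q$ is an arbitrary arrangement of the minimal
items followed by a fixed tail. Restricting the requests to the minimal
items gives exactly the classical problem on $m$ items. Hence
$c_m\le c(Q)$.

Taking $n=m+1$ shows that $c_m\le c_{m+1}$. So $c_m$ tends to
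$c_\infty$, and the remaining assertions follow.
\end{proof}

\begin{thm}\label{thm.numbers}
For every finite poset, the paid exchange model admits a deterministic
online algorithm that is
\begin{enumerate}
\item $3.3904$-competitive if $d=1$;
\item $(5+\sqrt{17})/2$-competitive for any given integer $d\ge1$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm.numbers}}

By Theorem~\ref{thm.main}, it is enough to treat the antichain. The
main theorem of~\cite{FPM} states that the deterministic online
algorithm Full-Or-Partial-Move is $3.3904$-competitive for
unconstrained lists in which access to position $i$ costs $i$ and every
adjacent exchange costs $1$. This gives (1).

For (2) we use the deterministic form of the counter algorithms
of~\cite{RWS}. Each item $x$ has a counter $k_x\in\{0,\dots,\ell-1\}$,
initially $0$. After a request for $x$, its counter is increased modulo
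$\ell$. If it returns to $0$, then $x$ is moved to the front. The
constant in the next lemma is known for unconstrained lists (see the
discussion in~\cite{AJ}). We include a proof that covers every $d$.

\begin{lem}
Let $\gamma=(\sqrt{17}-1)/4$ and $\ell=\lceil\gamma d\rceil$. On an
antichain, the counter algorithm is $R$-competitive with
$R=(5+\sqrt{17})/2$.
\end{lem}

\begin{proof}
We have $R=2+2/\gamma=3+2\gamma$. Put $B=1+2d/\ell$. Since
$\gamma d\le\ell\le d$, we get $B\ge3$ and $1+B\le R$.

Charge a pair of items $1$ when the rear item of the pair is requested,
and $d$ when the two are exchanged. For both the online algorithm and
the offline optimum, this accounts for the whole cost except $1$ per
request. It therefore suffices to compare the two costs on one pair.

Let $y$ be the item of the pair that is currently ahead in the online
list, and let $x$ be the other. Define the potential
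\[
 \psi=\begin{cases}
  Bk_x&\text{if the two lists agree on the pair,}\\
  d+\ell-k_x+Bk_y&\text{if they disagree.}
 \end{cases}
\]
It is nonnegative and initially zero. We check that, in each event, the
online cost plus the increase of $\psi$ is at most $R$ times the
offline cost. Call this sum the amortized cost.

Suppose that the lists agree. A request for $y$ costs nothing and does
not change $\psi$. A request for $x$ has offline cost $1$. If
$k_x<\ell-1$, its amortized cost is $1+B$. If $k_x=\ell-1$, the online
cost is $1+d$ and the new potential is at most $d+\ell$. The amortized
cost is then at most
\[
 1+2d+\ell-B(\ell-1)=1+B.
\]

Suppose that the lists disagree. A request for $y$ has offline cost $1$
and amortized cost at most $B$. A request for $x$ has amortized cost
$0$. Indeed, if $k_x<\ell-1$, the online cost is $1$ and $\psi$ drops
by $1$. If $k_x=\ell-1$, the online cost is $1+d$ and $\psi$ drops from
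$d+1+Bk_y$ to $Bk_y$.

Finally, an offline exchange of the pair costs $d$. It raises $\psi$ by
at most the largest possible value of $\psi$, which is
\[
 d+\ell+B(\ell-1)=3d+2\ell-B\le 3d+2(\gamma d+1)-3<Rd.
\]
Summing over all events and all pairs proves the lemma.
\end{proof}

\section{Lists with two cost levels}\label{sec.cache}

Suppose that the costs distinguish only the first $k$ positions from
the others. Then only the set of items in those positions matters, and
the list is a cache. We restate the argument of Theorem~\ref{thm.main}
for sets, in order to match the conventions of~\cite{Tree}.

\subsection{Caches with dependencies}

A \textbf{lower set} of $P$ is a subset that contains $y$ whenever it
contains some $x\succeq y$. The cache is initially empty and must
always be a lower set. A \textbf{positive} request for $x$ costs $1$ if
$x$ is not cached, and a \textbf{negative} request for $x$ costs $1$ if
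$x$ is cached. All other requests are free. After each request the
cache may be changed, at an integer cost $\alpha\ge1$ for each item
fetched or evicted. The online cache holds at most $k$ items and the
offline cache at most $h$ items, where $1\le h\le k$.

Online tree caching is the case in which $P$ is a rooted tree with the
root on top. The algorithm of~\cite{Tree} has ratio
$O(H\,k/(k-h+1))$, where $H$ is the height of the tree. The same paper
derives the deterministic worst-case lower bound $\Omega(k/(k-h+1))$
from the one for paging~\cite{ST}. So the following bound is optimal up
to an absolute constant.

\begin{cor}\label{cor.cache}
For every finite poset there is a deterministic online caching
algorithm with competitive ratio at most
\begin{equation}\label{eq.cache}
 4+\frac{k+2h}{k-h+1}\le\frac{7k}{k-h+1}.
\end{equation}
\end{cor}

\subsection{Proof of Corollary~\ref{cor.cache}}

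For the antichain we use the counter and phase scheme of~\cite{Tree}.
A phase starts with an empty cache and all counters equal to zero. The
counter of an item increases whenever the algorithm pays for a request
for that item. When the counter reaches $\alpha$, it is reset, and the
item is evicted if it is cached and fetched if it is not. If this fetch
would overfill the cache, the algorithm instead empties the cache and
starts a new phase.

\begin{lem}\label{lem.flat}
On an antichain, this algorithm has competitive ratio at
most~\eqref{eq.cache}, with additive constant $2\alpha h$.
\end{lem}

\begin{proof}
Fix an offline solution and a phase. Let $K$ be the offline cache at
the start of the phase. Let $N_x$ be the number of requests for $x$
that the online algorithm pays for during the phase. Let $o_x$ be the
offline cost of serving and moving $x$ during the phase, and put
$o=\sum_xo_x$.

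Divide these $N_x$ requests into consecutive groups of size $\alpha$,
the last possibly smaller. The odd-numbered groups are positive and the
even-numbered groups are negative. Over the time span of two
consecutive groups, the offline solution either moves $x$ or pays for
all of one group. Its cost is thus at least the size of the second
group. Pairing the groups as $(1,2),(3,4),\dots$ shows that $o_x$ is at
least the total size of the even groups. Hence
\[
 N_x\le2o_x+\alpha.
\]
If $x\notin K$, then by the end of the first group the offline solution
has either fetched $x$ or paid for that whole group. Pairing the other
groups as $(2,3),(4,5),\dots$ shows that $o_x$ is at least the total
size of the odd groups. In this case $N_x\le2o_x$. Summing over $x$
gives
\[
 \sum_xN_x\le2o+\alpha h.
\]

Apart from emptying the cache, the online algorithm pays at most
$2\sum_xN_x\le4o+2\alpha h$ during the phase. This bounds the cost of
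the last, unfinished phase. A finished phase costs at most
$4o+\alpha(k+2h)$. In such a phase at least $k+1$ items complete their
first group. At least $k-h+1$ of them lie outside $K$, and each of
these has $o_x\ge\alpha$. Thus $\alpha\le o/(k-h+1)$, and summing over
the phases proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.cache}]
For $S\subseteq[n]$, let $u_S$ be $0$ on $S$ and $1$ elsewhere, and let
$\overline S$ be the zero set of $\Phi u_S$. By
Lemma~\ref{lem.fold}(1) and (4), the set $\overline S$ is a lower set
of size $|S|$, and
\begin{equation}\label{eq.sets}
 |\overline S\mathbin{\triangle}\overline{S'}|
 \le|S\mathbin{\triangle}S'|.
\end{equation}
Run the algorithm of Lemma~\ref{lem.flat} on a virtual cache $S$, and
keep the real cache equal to $\overline S$. By~\eqref{eq.sets}, the
real movement cost is at most the virtual one. Evicting from the top
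down and then fetching from the bottom up keeps every intermediate
cache feasible.

Requests that are free for $\overline S$ are not passed on. If a
positive request for $x\notin\overline S$ arrives,
Lemma~\ref{lem.fold}(2) provides an item $y\preceq x$ outside $S$, and
we pass on a positive request for $y$. If a negative request for
$x\in\overline S$ arrives, the same lemma provides an item $y\succeq x$
in $S$, and we pass on a negative request for $y$. The real and virtual
service costs are therefore equal.

A lower set that omits some $y\preceq x$ also omits $x$. A lower set
that contains some $y\succeq x$ also contains $x$. So an offline
solution for $P$ pays no more on the virtual requests than on the real
ones. The result now follows from Lemma~\ref{lem.flat}.
\end{proof}

\section{Outlook}\label{sec.outlook}

By Theorem~\ref{thm.sandwich}, the constrained and the classical
problem have the same optimal deterministic ratio $c_\infty$. We have
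not determined its value. For $d=1$, the results of~\cite{RWS,FPM}
place it between $3$ and $3.3904$. Since $c(P)\le c_\infty$ for every
$P$, a lower bound for any poset is also one for the classical problem.
This may be useful in computer searches, as $\LE(P)$ can be much
smaller than $S_n$.

Proposition~\ref{prop.random} uses a highly nonlinear access cost. We
do not know whether precedence constraints can increase the optimal
randomized ratio against an oblivious adversary in the paid exchange
model.

Finally, our poset is fixed and known in advance. Insertions and
deletions of items, discussed in~\cite{Pacut}, change the folding map,
and Proposition~\ref{prop.edge} does not bound the resulting movement.
Whether a similar conversion exists for changing posets remains open.

\end{document}
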